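\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\DI}{DI}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathbf D}
\newcommand{\N}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\dZ}{\breve{\mathcal Z}}
\newcommand{\hN}{\widehat N}
\newcommand{\hrho}{\widehat\rho}
\newcommand{\tQ}{\widetilde Q}
\renewcommand{\phi}{\varphi}

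\begin{document}

\title[Automorphisms of $p$-compact groups]{Automorphisms of $p$-compact
groups via the extended normalizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Andersen and Grodal which describe
the automorphisms of a connected $p$-compact group, and of its maximal torus
normalizer, in terms of the root datum. An explicit cocycle prolongs the
normalizer extension from the Weyl group to the full automorphism group of
the root datum. This one group provides both the splitting on outer
automorphism groups and the section of $B\Aut(BX)\to B\Out(BX)$. For $p=2$
the normalizer and its root subgroups are identified by checking braid
relations, without enumerating root data of rank two and without computing
the cohomology of any Weyl group.
\end{abstract}

\maketitle

\section{Introduction}

A $p$-compact group $X$ is a loop space with finite mod $p$ cohomology and
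$p$-complete classifying space $BX$ \cite{DW94}. If $X$ is connected it has a
root datum $\D_X$, and Andersen and Grodal \cite{AG08} compared the space
$\Aut(BX)$ of self-equivalences of $BX$ with a model built from $\D_X$. Their
results are an input to the classification of $2$-compact groups
\cite{AG09,Gro}. The purpose of this paper is to give a simpler proof of all
four main theorems of \cite{AG08}. The first is the homotopical counterpart
of a theorem of de Siebenthal \cite{dS} on compact Lie groups.

Write $\cZ(X)$ for the center of $X$, with discrete approximation $\dZ(X)$,
and put $\Out(BX)=\pi_0\Aut(BX)$.

\begin{Th}\label{thA}
Let $X$ be a connected $p$-compact group. Then the fibration
$$B^2\cZ(X)\to B\Aut(BX)\to B\Out(BX)$$
admits a section. Hence every homomorphism from a discrete group $\Gamma$ to
$\Out(BX)$ is induced by an action $B\Gamma\to B\Aut(BX)$. If $\Gamma$ is
rationally acyclic, in the sense that $H^i(\Gamma;\pi_1\cZ(X)\otimes\Q)=0$
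for $i>0$, then the homotopy classes of such liftings form a non-empty torsor
under $H^2(\Gamma;\dZ(X))$.
\end{Th}

In the arXiv version of \cite{AG08} the last hypothesis is written
$\widetilde H^*(\Gamma;\Q)=0$. This implies ours when $\Gamma$ acts trivially
on $\pi_1\cZ(X)$, for instance when the center is finite, and both hold for
finite $\Gamma$. In general it must be read with twisted coefficients, as
above: with constant coefficients the last assertion is false
(Remark~\ref{twisted}).

\smallskip

The other results require some notation. Let $R$ be $\Z$ or $\Z_p$. An
\emph{$R$-root datum} $\D=(W,L,\{Rb_\sigma\})$ consists of an $R$-lattice
$L$, a finite group $W$ of automorphisms of $L$ generated by its set $\Sigma$
of reflections, and a $W$-equivariant family of rank one submodules
$Rb_\sigma\supseteq(1-\sigma)L$, $\sigma\in\Sigma$. The \emph{coroot}
$b_\sigma$ and the \emph{root} $\beta_\sigma\colon L\to R$ are related by
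$\sigma v=v+\beta_\sigma(v)b_\sigma$. The group $\Aut(\D)$ consists of the
automorphisms $g$ of $L$ which normalize $W$ and satisfy
$g(Rb_\sigma)=Rb_{g\sigma g^{-1}}$, and $\Out(\D)=\Aut(\D)/W$.

Let $V=L\otimes\mathbb R$ if $R=\Z$ and $V=L\otimes\Q$ if $R=\Z_p$. Then
$T=V/L$ is a compact torus or a $p$-discrete torus. The datum determines an
extension $N=\nu(\D)$ of $W$ by $T$, its \emph{maximal torus normalizer}
\cite{Tits,DW05}, and \emph{root subgroups} $N_\sigma\subseteq N$
\cite{Tits,AG08}; both are constructed in Section~\ref{sec:norm}. Let
$\Aut(N,\{N_\sigma\})$ be the group of automorphisms $\phi$ of $N$
(continuous if $R=\Z$) with $\phi(N_\sigma)=N_{\phi\sigma\phi^{-1}}$ for all
$\sigma$, and let $\Out(N,\{N_\sigma\})$ be its image in $\Out(N)$.

\begin{Th}\label{thB}
For a $\Z$-root datum $\D$ with $N=\nu(\D)$, restriction to $T$ gives an
exact sequence
\begin{equation}\label{ses}
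1\to H^1(W;T)\to\Out(N)\to\Out(\D)\to1 .
\end{equation}
It is split by a canonical homomorphism $s$ whose image is
$\Out(N,\{N_\sigma\})$. If $\D$ is the root datum of a compact connected Lie
group $G$, then the restriction maps
$$\Out(G)\to\Out(N,\{N_\sigma\})\to\Out(\D)$$
are isomorphisms, the second being inverse to $s$.
\end{Th}

That \eqref{ses} splits for Lie groups was first shown by H\"ammerli
\cite{Ham}. The $p$-adic version is the technical core of \cite{AG08}.

\begin{Th}\label{thC}
For a $\Z_p$-root datum $\D$ with $N=\nu(\D)$, the sequence \eqref{ses} is
again exact, and is split by a canonical homomorphism $s$ whose image is
$\Out(N,\{N_\sigma\})$. If $\D=\D_X$ for a connected $p$-compact group $X$,
then $N$ is the discrete maximal torus normalizer of $X$, and the
Adams--Mahmud homomorphism $\Out(BX)\to\Out(N)$ takes values in
$\Out(N,\{N_\sigma\})$.
\end{Th}

The Adams--Mahmud map lifts self-equivalences of $BX$ to the normalizer. It
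is recalled in Section~\ref{sec:model}, along with the center $\cZ(\D)$ of a
root datum.

\begin{Th}\label{thD}
Let $X$ be a connected $p$-compact group. The Adams--Mahmud map gives rise to
a natural map
$$\Phi\colon B\Aut(BX)\to(B^2\cZ(\D_X))_{h\Out(\D_X)}$$
which induces the canonical homomorphism $\Out(BX)\to\Out(\D_X)$ on $\pi_1$
and isomorphisms on all higher homotopy groups.
\end{Th}

Our proof differs from that of \cite{AG08} in two main respects.

First, we construct an extension $\hN$ of all of $\Aut(\D)$ by $T$ which
contains $N$. Conjugation in $\hN$ is the splitting $s$, and the fibration
$BN\to B\hN\to B\Out(\D)$ is the action required for Theorems~\ref{thA} and
\ref{thD}. In \cite{AG08} automorphisms are lifted one at a time, and the
action is then found separately, by splitting off the exotic factors and
pinning the rest. Our formula is modelled on two known ones. For a Coxeter
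group $W$, Digne \cite[\S2]{Digne} describes Tits' extension as a subgroup of
$\Z[\Sigma]\rtimes W$ by means of inversion sets, and Langlands and Shelstad
\cite[\S2.1]{LS} write down a cocycle of this kind for a group acting on a
root system, using an arbitrary choice of signs. Over $\Z_2$ we read signs
modulo $4$.

Second, for $p=2$ one must identify the normalizer of $X$ with $\nu(\D_X)$,
root subgroups included. Dwyer and Wilkerson \cite{DW05} identified the
normalizer using the classification of $2$-compact groups of rank two. In
\cite{AG08} the root subgroups are added and this classification is avoided,
by cohomology computations which cover five root data of semisimple rank two
and $\DI(4)$. We use neither result. The classical argument for the braid
relations (see \cite{Tits} and \cite[\S9.3]{Spr}) turns out to apply
$2$-adically to any two non-commuting reflections, whatever the lattice. This
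leaves only the type $A_1A_1$, where, as in \cite{AG08}, we pass to the
adjoint form and split it. The Weyl group of $\DI(4)$ is covered by the same
argument, thanks to a presentation due to Coxeter.

Besides the general theory of $p$-compact groups, we quote the list of
$\Q_2$-reflection groups \cite{CE}, the rank one facts that define $\D_X$ for
$p=2$ \cite[\S9]{DW05}, and Andersen's results \cite{And} for odd $p$. All
three are also inputs to \cite{AG08}. No result of \cite{AG08} or \cite{AG09}
is used.

\smallskip

{\em Organization of the paper:} Section~\ref{sec:refl} gives the cocycle. In
Section~\ref{sec:norm} we define $\hN$ and identify the normalizers, and in
Section~\ref{sec:BC} we deduce Theorems~\ref{thB} and \ref{thC}. The map
$\Phi$ is constructed in Section~\ref{sec:model}, and Theorems~\ref{thA} and
\ref{thD} are proved in Section~\ref{sec:AD}.

\smallskip

{\em Notation:} We write $T$ multiplicatively when it is a subgroup of an
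extension. Put $T_\sigma=(1-\sigma)T$, the image of the line through
$b_\sigma$. For $H\subseteq W$ a subgroup, $T^H_0$ is the image of $V^H$ in
$T$, and $[H,V]=\sum_{g\in H}(1-g)V$. Since $V=V^H\oplus[H,V]$ for every $H$,
a reflection fixes $V^H$ pointwise exactly when its coroot lies in $[H,V]$.
By Steinberg's theorem \cite{St}, these reflections generate the pointwise
stabilizer of $V^H$ in $W$.

\section{The reflection extension of $\Aut(\D)$}\label{sec:refl}

In this section $R$ is $\Z$ or $\Z_2$. We write down an extension of
$\Aut(\D)$ by the permutation module $M=\Z[\Sigma]$, and single out certain
lifts of the reflections. The basis of $M$ is denoted $\{e_\sigma\}$.

Reflections now have order two. Distinct reflections have non-proportional
coroots, since otherwise their product would be unipotent of finite order.
Call two distinct reflections $\sigma,\tau$ an \emph{isolated pair} if the
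plane spanned by $b_\sigma$ and $b_\tau$ contains the coroot of no third
reflection. Then $\sigma\tau\sigma=\tau$, and so $\sigma b_\tau=b_\tau$ and
$\tau b_\sigma=b_\sigma$.

Let $\epsilon\colon R^\times\to\frac12\Z/\Z$ be the homomorphism whose kernel
consists of the units congruent to $1$ modulo $4$. Choose generators
$b_\sigma$, define units $u(g,\sigma)$ for $g\in\Aut(\D)$ by
$gb_\sigma=u(g,\sigma)\,b_{g\sigma g^{-1}}$, and set
$$I(g)=\sum_{\sigma\in\Sigma}\epsilon(u(g,\sigma))\,e_{g\sigma g^{-1}}
\ \in\ \tfrac12M/M .$$
From $u(gg',\sigma)=u(g,g'\sigma g'^{-1})\,u(g',\sigma)$ we get
$I(gg')=I(g)+gI(g')$. Therefore
$$\hrho=\{(v,g)\in\tfrac12M\rtimes\Aut(\D)\mid v+M=I(g)\}$$
is a group, and is an extension of $\Aut(\D)$ by $M$.

Rescaling the $b_\sigma$ by units $\lambda_\sigma$ conjugates $\hrho$ by
$(c,1)$, where $c\in\frac12M$ is any lift of
$\sum\epsilon(\lambda_\sigma)e_\sigma$. This conjugation is the identity on
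$M$ and on $\Aut(\D)$. So the extension is independent of the generators, up
to an isomorphism which is canonical modulo conjugation by $M$.

\begin{prop}\label{refl}
Let $\tQ_\sigma$ be the set of elements of $\hrho$ which lie over $\sigma$
and have square $e_\sigma$.
\begin{enumerate}
\item Conjugation by an element over $g$ takes $\tQ_\sigma$ to
$\tQ_{g\sigma g^{-1}}$.
\item $\tQ_\sigma$ is a coset of $(1-\sigma)M$.
\item If $\sigma,\tau$ is an isolated pair, then some element of $\tQ_\sigma$
commutes with some element of $\tQ_\tau$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is immediate. For (2) and (3) let $H$ be $\langle\sigma\rangle$ and
$\langle\sigma,\tau\rangle$ respectively. If $\mu$ is a reflection outside
$H$, then $b_\mu$ is non-zero in $V/[H,V]$, on which $H$ acts trivially. So
an element of $H$ which preserves $Rb_\mu$ fixes $b_\mu$, and we can choose
the generators $b_\mu$, $\mu\notin H$, to be permuted by $H$. For this choice
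$I(\sigma)=\frac12e_\sigma$, whence $(\frac12e_\sigma,\sigma)\in\tQ_\sigma$.
In case (3) also $(\frac12e_\tau,\tau)\in\tQ_\tau$, and these two elements
commute. Finally, for $x\in\tQ_\sigma$ and $m\in M$ we have $mx\in\tQ_\sigma$
exactly when $(1+\sigma)m=0$, and in a permutation module this means
$m\in(1-\sigma)M$.
\end{proof}

\begin{rem}\label{compare}
We check that this agrees with the definitions in \cite{DW05,AG08}. Let
$\rho\subseteq\hrho$ be the preimage of $W$. Restricting to $C_W(\sigma)$ and
taking the $e_\sigma$-coordinate gives the pullback of
$\Z\to\frac12\Z\to\frac12\Z/\Z$ along the sign by which $C_W(\sigma)$ acts on
$b_\sigma$. By Shapiro's lemma these classes determine $\rho$, and they are
the ones used in \cite[\S3]{DW05} to define the reflection extension.

In \cite[\S2]{AG08} root subgroups are built from all elements
$(v,w)\in\rho$ with square $e_\sigma$. Such an element lies in $\tQ_\sigma$.
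Indeed $w^2=1$, and $w\ne1$ because $e_\sigma\notin2M$. If $wb_\mu=-b_\mu$,
then the coefficient of $e_\mu$ in $v+wv$ is odd, so $\mu=\sigma$.
Steinberg's theorem for $H=\langle w\rangle$ now gives $w=\sigma$.
\end{rem}

\section{The normalizer extension and its root subgroups}\label{sec:norm}

In this section we define $\hN$, $N$ and $N_\sigma$, and show that the last
two agree with their topological counterparts.

For $R=\Z$ or $\Z_2$ let $h_\sigma\in T_\sigma$ be the class of $b_\sigma/2$,
which does not depend on the generator $b_\sigma$. Define $\hN$ to be the
pushout of $\hrho$ along the $\Aut(\D)$-equivariant map $M\to T$,
$e_\sigma\mapsto h_\sigma$. By Proposition~\ref{refl}(2) the image of
$\tQ_\sigma$ lies in a single coset $Q_\sigma$ of $T_\sigma$, and we put
$N_\sigma=T_\sigma\cup Q_\sigma$. For $R=\Z_p$ with $p$ odd, put
$\hN=T\rtimes\Aut(\D)$ and $N_\sigma=T_\sigma\rtimes\langle\sigma\rangle$.

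In every case $N=\nu(\D)$ is the preimage of $W$ in $\hN$, so that we have an
exact sequence
\begin{equation}\label{hat}
1\to N\to\hN\to\Out(\D)\to1 .
\end{equation}
By Remark~\ref{compare}, $N$ and $N_\sigma$ are the groups of \cite{AG08}. If
$x$ lies over $\sigma$ and $t\in T$, then
\begin{equation}\label{conj}
txt^{-1}=t\,\sigma(t)^{-1}x\in T_\sigma x .
\end{equation}
Together with Proposition~\ref{refl}(1) this shows that an element of $\hN$
over $g$ conjugates $N_\sigma$ to $N_{g\sigma g^{-1}}$.

Next let $X$ be a connected $2$-compact group, with discrete maximal torus
normalizer $N_X$. Its root subgroup for $\sigma$ is the set of elements of
$C_{N_X}(T_0^{\langle\sigma\rangle})$ which are conjugate in
$\cC_X(T_0^{\langle\sigma\rangle})$ to an element of $T_\sigma$. By
\cite[\S9]{DW05}, using only groups of semisimple rank one, this is an
extension of $\langle\sigma\rangle$ by $T_\sigma$, these subgroups are
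permuted by conjugation, and the elements outside $T_\sigma$ have a common
square. The datum $\D_X$ is defined by declaring this square to be
$h_\sigma$. The same description holds for a compact connected Lie group $G$
and $N_G=N_G(T)$ \cite[\S5]{DW05}.

For $p$ odd, $Rb_\sigma=(1-\sigma)L$, so $\D_X$ is just the reflection group.
Here Andersen \cite[Thms.~1.2 and 3.3]{And} proved that $N_X\cong T\rtimes W$
as extensions, and that $H^1(W;T)=0$ for every finite $\Z_p$-reflection
group. The root subgroups of $N_X$ are defined through this isomorphism.

\begin{thm}\label{ident}
\begin{enumerate}
\item An automorphism of $\nu(\D)$ which is the identity on $T$ and preserves
each root subgroup is conjugation by an element of $T$.
\item For a connected $p$-compact group $X$ there is an isomorphism of
extensions $\nu(\D_X)\cong N_X$ which matches the root subgroups. The same is
true for a compact connected Lie group.
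\end{enumerate}
\end{thm}

This is \cite[Thm.~3.2]{AG08}, the Lie case being due to Tits \cite{Tits}.
For $p$ odd it restates Andersen's results, so for the rest of the section
$R$ is $\Z$ or $\Z_2$.

By a \emph{rooted extension} we mean an extension $E$ of $W$ by $T$, for the
given action, with a coset $Q_\sigma$ of $T_\sigma$ over each
$\sigma\in\Sigma$, such that
$$nQ_\sigma n^{-1}=Q_{w\sigma w^{-1}}\ \text{ for $n\in E$ over $w$},
\qquad x^2=h_\sigma\ \text{ for $x\in Q_\sigma$}.$$
The groups $N_X$ and $N_G$ are rooted by the facts just recalled. So is
$\nu(\D)$, since $(tx)^2=x^2$ for $t\in T_\sigma$ and $x$ over $\sigma$.

Let $\sigma\neq\tau$ be reflections whose product has order $m$. We say that
the pair $\sigma,\tau$ is \emph{braided} in $E$ if
$$xyx\cdots=yxy\cdots\qquad\text{($m$ factors on each side)}$$
for all $x\in Q_\sigma$ and $y\in Q_\tau$. Part (1) of the next lemma is the
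classical argument mentioned in the introduction.

\begin{lemma}\label{braid}
\begin{enumerate}
\item If $T_\sigma\cap T_\tau=1$, then $\sigma,\tau$ is braided in every
rooted extension.
\item If $R=\Z_2$ and $\sigma\tau\ne\tau\sigma$, then $T_\sigma\cap T_\tau=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The element $\delta=(xyx\cdots)(yxy\cdots)^{-1}$ lies in $T$. Write the
two products as $xn$ and $nz$, where $n=yx\cdots$ has $m-1$ factors and
$z\in\{x,y\}$. Then $\delta=x\,(nzn^{-1})^{-1}$. The element $nzn^{-1}$ lies
in some $Q_\mu$, and $\mu=\sigma$ because $\delta\in T$. Hence
$\delta\in T_\sigma$. Exchanging $x$ and $y$ gives $\delta^{-1}\in T_\tau$,
so $\delta=1$.

(2) We use the following form of Minkowski's lemma.
\begin{equation}\label{mink}
\text{A finite subgroup of $\mathrm{GL}_n(\Z_2)$ which is trivial modulo $2$
is abelian.}
\end{equation}
(Its squares lie in the torsion free congruence subgroup of level $4$.) Let
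$a,a'\in L$ be primitive vectors on the lines of $b_\sigma,b_\tau$. If
$T_\sigma\cap T_\tau\neq1$, then the involutions $a/2\in T_\sigma$ and
$a'/2\in T_\tau$ coincide, so $a\equiv a'$ modulo $2L$. Then
$\sigma a'-a'\equiv\sigma a-a\equiv0$ modulo $2L$, and so $\sigma a'-a'$ is
an even multiple of $a$. Thus $\sigma$ is trivial modulo $2$ on the invariant
lattice $\Z_2a\oplus\Z_2a'$, and by symmetry so is $\tau$. By \eqref{mink}
they commute on this lattice. They both fix a complement of its span in $V$,
so they commute.
\end{proof}

The next lemma is the only step of the identification which needs more
homotopy theory.

\begin{lemma}\label{commute}
Let $X$ be a connected $2$-compact group. If $\sigma,\tau$ is an isolated
pair, then all $x\in Q_\sigma$ and $y\in Q_\tau$ commute in $N_X$.
\end{lemma}

\begin{proof}
Let $H=\langle\sigma,\tau\rangle$ and $Y=\cC_X(T_0^H)$. As the centralizer of
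a torus, $Y$ is connected, with normalizer $N_Y=C_{N_X}(T_0^H)$
\cite[Thm.~7.6]{DWc}. Its Weyl group is $H$, by Steinberg's theorem. Write
$\cZ$ and $\dZ$ for the center of $Y$ and its discrete approximation. The
adjoint form $Y/\cZ$ is center-free, with normalizer $N_Y/\dZ$ and the same
Weyl group \cite[Thm.~6.3]{DWc}, \cite[\S4]{MN}. A connected center-free
$p$-compact group is a product of factors corresponding to the irreducible
summands of its rational Weyl group representation \cite[Thm.~1.3]{DWs}.
Hence
$$Y/\cZ\cong Y_1\times Y_2,\qquad N_Y/\dZ\cong N_1\times N_2,$$
where the maximal tori of $Y_1$ and $Y_2$ are the images of $T_\sigma$ and
$T_\tau$.

Since $T^H_0\subseteq T_0^{\langle\sigma\rangle}$, the element $x$ is
conjugate in $Y$ to an element of $T_\sigma$. So the second component of its
image $\bar x\in N_1\times N_2$ is conjugate in $Y_2$ to the identity. As
$N_2\to Y_2$ is a monomorphism, this component is trivial. Thus
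$\bar x\in N_1$, and likewise $\bar y\in N_2$.

The fibration $BY\to BY_1\times BY_2$ is classified by a map $k$ to $B^2\cZ$,
a loop space with no homotopy above degree $3$. Since $BY_1\wedge BY_2$ is
$3$-connected, $k$ is the sum of two maps which factor through the two
projections. Restrict $k$ to the finite group
$P=\langle\bar x\rangle\times\langle\bar y\rangle$. The resulting element of
$[BP,B^2\cZ]=H^2(P;\dZ)$ classifies the preimage of $P$ in $N_Y$. This
preimage is therefore the Baer sum of two central extensions pulled back from
cyclic groups. So it is abelian, and it contains $x$ and $y$.
\end{proof}

It remains to see that these relations are enough.

\begin{lemma}\label{pres}
There is a set $S\subseteq\Sigma$, with linearly independent roots and
meeting every conjugacy class of reflections, such that $W$ has a
presentation with generators $S$ and relators
$$r^2\quad(r\in S),\qquad (rr')^m\quad\text{for certain pairs $r,r'$}.$$
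In each pair, $r$ and $r'$ are conjugates of generators in the free group,
their images are distinct reflections whose product has order $m$, and if
$m=2$ the images form an isolated pair. For $R=\Z$ the Coxeter presentation
has these properties.
\end{lemma}

\begin{proof}
By \cite{CE}, $W$ acting on $[W,V]$ is a product of irreducible Weyl groups
and, if $R=\Z_2$, copies of the Shephard--Todd group $G_{24}$. Reflections in
different factors form isolated pairs, so we may treat the factors
separately. For a Weyl group use the Coxeter presentation; two commuting
simple reflections generate a parabolic subgroup and so form an isolated
pair. The group $G_{24}$ has rank three and one conjugacy class of
reflections. It is the group $[1\,1\,1^4]^4$ of Coxeter \cite{Cox}, presented
on three reflections by
$$r_i^2=(r_1r_2)^3=(r_1r_3)^3=(r_2r_3)^4=(r_1\cdot r_2r_3r_2^{-1})^4=1,$$
the exponents being the exact orders. The three roots are independent because
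the group fixes no non-zero vector.
\end{proof}

Call the pairs of reflections which occur in this presentation the
\emph{defining pairs}.

\begin{proof}[Proof of Theorem~\ref{ident}]
(1) Since the roots of $S$ are independent, the map
$T\to\prod_{\sigma\in S}T_\sigma$, $t\mapsto(t\sigma(t)^{-1})$, is onto
(compare \cite[Lem.~3.6]{AG08}). By \eqref{conj}, $T$ acts transitively on
$\prod_{\sigma\in S}Q_\sigma$ by conjugation. So after composing with such a
conjugation, the automorphism fixes $T$ and one lift of each $\sigma\in S$.
These generate $\nu(\D)$.

(2) We first show that the defining pairs are braided in both extensions. Let
$R=\Z_2$. If $m>2$, this is Lemma~\ref{braid}. If $m=2$, it is
Lemma~\ref{commute} for $N_X$, and it follows from Proposition~\ref{refl}(3)
for $\nu(\D_X)$, because $\sigma$ fixes $T_\tau$ and $\tau$ fixes $T_\sigma$.

Let $R=\Z$. If the coroots span $L$, then the simple coroots are a basis, and
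Lemma~\ref{braid}(1) applies to all defining pairs. In general, replace $L$
by the span of the coroots and $G$ by the universal cover of $[G,G]$. The new
extensions map to the old ones, taking $Q_\sigma$ onto $Q_\sigma$, so the
braid relations are inherited.

Now let $E$ and $E'$ be any two rooted extensions in which the defining pairs
are braided. Let $F$ be the free group on $S$ and $K$ the kernel of $F\to W$.
Choose homomorphisms $f\colon F\to E$ and $f'\colon F\to E'$ sending each
$\sigma\in S$ into $Q_\sigma$ and $Q'_\sigma$. They send any conjugate of a
generator into the cosets belonging to its image in $W$. By Lemma~\ref{pres},
$K$ is normally generated by the squares of the generators $\sigma\in S$ and
the words $(rr'r\cdots)(r'rr'\cdots)^{-1}$. On these both $f$ and $f'$ take
the values $h_\sigma$ and $1$ respectively. As $f|_K$ and $f'|_K$ are
$F$-equivariant homomorphisms to $T$, they are equal.

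Hence the surjections $T\rtimes F\to E$ and $T\rtimes F\to E'$ have the same
kernel. The resulting isomorphism of extensions $E\cong E'$ takes $Q_\sigma$
to $Q'_\sigma$ for $\sigma\in S$, and so by conjugation for all $\sigma$.
\end{proof}

\section{Proofs of Theorems~\ref{thB} and \ref{thC}}\label{sec:BC}

In this section we prove the two theorems together, so $R$ is $\Z$ or $\Z_p$.

\begin{proof}[Proof of Theorems~\ref{thB} and \ref{thC}]
{\em Step 1: Restriction maps $\Aut(N)$ to $\Aut(\D)$.} An automorphism of
$N$ preserves the maximal divisible subgroup $T$, and so gives an
automorphism of $L$ normalizing $W$. We must see that $N$ determines
$Rb_\sigma$ (compare \cite[Rem.~5.6]{DW05}). For $p$ odd,
$Rb_\sigma=(1-\sigma)L$. Otherwise
$$(1-\sigma)L\subseteq Rb_\sigma\subseteq\ker(1+\sigma\colon L\to L),$$
and the outer inclusion has index at most two. The lifts of $\sigma$ are the
elements $tx$, with $t\in T$ and a fixed $x\in Q_\sigma$, and
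$(tx)^2=t\sigma(t)h_\sigma$. So $\sigma$ lifts to an involution exactly when
$b_\sigma/2\in L+\ker(1-\sigma\colon V\to V)$, that is, when
$b_\sigma\in(1-\sigma)L$. This determines $Rb_\sigma$.

{\em Step 2: The exact sequence and its splitting.} Conjugation in $\hN$
lifts every element of $\Aut(\D)$ to $\Aut(N,\{N_\sigma\})$. An automorphism
which is the identity on $T$ is the identity on $W$, so it has the form
$n\mapsto d(\bar n)n$ for a derivation $d\in\Der(W,T)$. The inner
automorphisms map onto $W$, with the principal derivations as kernel.
Dividing
$$1\to\Der(W,T)\to\Aut(N)\to\Aut(\D)\to1$$
by them gives \eqref{ses}. The outer action of the extension \eqref{hat} is a
splitting $s$ with values in $\Out(N,\{N_\sigma\})$.

{\em Step 3: The image of $s$.} Given $\phi\in\Aut(N,\{N_\sigma\})$, compose
it with a conjugation from $\hN$ to make it the identity on $T$. By
Theorem~\ref{ident}(1) it is then inner. So the image of $s$ is
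$\Out(N,\{N_\sigma\})$. In particular $s$ is canonical, being the inverse of
the restriction map $\Out(N,\{N_\sigma\})\to\Out(\D)$.

{\em Step 4: Automorphisms of $G$ and $X$.} Identify $N_G$ or $N_X$ with $N$
by Theorem~\ref{ident}(2). An outer automorphism of $G$ has a representative
preserving $T$, unique up to conjugation by $N$, and this permutes the root
subgroups by their definition. The composite
$\Out(G)\to\Out(N,\{N_\sigma\})\cong\Out(\D)$ is bijective by the isomorphism
theorem for compact Lie groups \cite[\S4, no.~10]{Bou}. This proves
Theorem~\ref{thB}.

For $X$ and $p$ odd, $H^1(W;T)=0$, so $\Out(N,\{N_\sigma\})=\Out(N)$. Let
$p=2$, and let $\phi\in\Aut(N)$ be the lift of a self-equivalence $f$ of
$BX$. Put $\sigma'=\phi\sigma\phi^{-1}$. Then
$\gamma\mapsto f\circ\gamma\circ B\phi^{-1}$ is an equivalence from
$B\cC_X(T_0^{\langle\sigma\rangle})=\map(BT_0^{\langle\sigma\rangle},BX)_{\mathrm{incl}}$
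to $B\cC_X(T_0^{\langle\sigma'\rangle})$, compatible with $\phi$ on the
centralizers in $N$. As $\phi(T_\sigma)=T_{\sigma'}$, the definition of the
root subgroups gives $\phi(N_\sigma)=N_{\sigma'}$. This proves
Theorem~\ref{thC}.
\end{proof}

\section{Construction of the map $\Phi$}\label{sec:model}

In this section $\D$ is a $\Z_p$-root datum. We identify a covering space of
the classifying space for self-equivalences of the normalizer, and use it to
define $\Phi$.

The \emph{discrete center} of $\D$ is
$$\dZ(\D)=\bigcap_\sigma\ker(\beta_\sigma\colon T\to\Q_p/\Z_p)\subseteq T^W.$$
The kernel of $\beta_\sigma$ is $T_0^{\langle\sigma\rangle}$ for $p$ odd, and
is generated by this group and $h_\sigma$ for $p=2$. It is thus the singular
set of Dwyer and Wilkerson, and their formula for the center
\cite[Thm.~7.5]{DWc} reads $\dZ(X)=\dZ(\D_X)$. Let $B^2\cZ(\D)$ be the
$\F_p$-completion of $B^2\dZ(\D)$, a pointed $\Out(\D)$-space, and put
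$$B\aut(\D)=(B^2\cZ(\D))_{h\Out(\D)}.$$

\begin{lemma}\label{retract}
There is a canonical $\Out(\D)$-equivariant retraction
$\kappa\colon T^W\to\dZ(\D)$.
\end{lemma}

\begin{proof}
For $t\in T^W$ we have $\beta_\sigma(t)b_\sigma=0$ in $T$. This forces
$\beta_\sigma(t)=0$ unless $\sigma$ lies in
$\Sigma_0=\{\sigma\mid b_\sigma\in pL\}$. For $p$ odd $\Sigma_0$ is empty, as
$\beta_\sigma(b_\sigma)$ is a unit, and we take $\kappa$ to be the identity.
For $p=2$ the reflections in $\Sigma_0$ are trivial modulo $2$, so they
commute by \eqref{mink}, and
$$\kappa=\prod_{\sigma\in\Sigma_0}\frac{1+\sigma}2$$
is an endomorphism of $L$ which commutes with $\Aut(\D)$. Each factor is
$v\mapsto v+\beta_\sigma(v)(b_\sigma/2)$ with $b_\sigma/2\in L$, so $\kappa$
fixes $\dZ(\D)$ pointwise. Also $\beta_\sigma\circ\kappa=0$ for
$\sigma\in\Sigma_0$, so $\kappa$ maps $T^W$ into $\dZ(\D)$.
\end{proof}

Let $B\N$ be the fiberwise $\F_p$-completion of $BN\to BW$. The map
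$B\Aut(BN)\to B\Aut(B\N)$ is an isomorphism on $\pi_1$ and an
$\F_p$-completion on universal covers \cite[Prop.~5.1]{AGMV}. Let $\cB$ be
the covering space of $B\Aut(B\N)$ with fundamental group
$\Out(N,\{N_\sigma\})\cong\Out(\D)$.

\begin{prop}\label{cover}
There is a canonical equivalence
$\cB\simeq((B^2T^W)^\wedge_p)_{h\Out(\D)}$ over $B\Out(\D)$.
\end{prop}

\begin{proof}
Since $N$ is discrete, $B\Aut(BN)$ has $\pi_1=\Out(N)$, $\pi_2=Z(N)=T^W$, and
no other homotopy groups. Its cover corresponding to $\cB$ is therefore a
fibration over $B\Out(\D)$ with fiber $B^2T^W$. The fibration
$BN\to B\hN\to B\Out(\D)$ given by \eqref{hat} is classified by a map
$B\Out(\D)\to B\Aut(BN)$. This map induces $s$ on $\pi_1$, so it lifts to a
section of that cover. The space of pointed self-equivalences of $B^2T^W$ is
equivalent to the discrete group $\Aut(T^W)$, so the section identifies the
cover with $(B^2T^W)_{h\Out(\D)}$. Now complete fiberwise.
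\end{proof}

Let $\D=\D_X$, and turn the inclusion $i\colon B\N\to BX$ into a fibration.
Let $\Aut(i)$ be the space of compatible pairs of self-equivalences of $B\N$
and $BX$. The projection $\Aut(i)\to\Aut(BX)$ is an equivalence
\cite[Lem.~4.1]{AGMV}, and the \emph{Adams--Mahmud map} is the composite
$B\Aut(BX)\simeq B\Aut(i)\to B\Aut(B\N)$. By Theorem~\ref{thC} it has a
unique pointed lift to $\cB$. We define $\Phi$ as the composite
$$B\Aut(BX)\to\cB\simeq((B^2T^W)^\wedge_p)_{h\Out(\D)}
\xrightarrow{\ \kappa\ }B\aut(\D).$$

\section{Proofs of Theorems~\ref{thA} and \ref{thD}}\label{sec:AD}

In this section $\D=\D_X$ and $\dZ=\dZ(X)=\dZ(\D)$. As in \cite{AG08},
Theorem~\ref{thA} will be a formal consequence of Theorem~\ref{thD}.

\begin{proof}[Proof of Theorem~\ref{thD}]
The only choices made were the generators $b_\sigma$ and the isomorphism of
Theorem~\ref{ident}(2). By Section~\ref{sec:refl} and
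Theorem~\ref{ident}(1), other choices give an isomorphic extension of
$\Out(\D)$ by $N_X$, and so a homotopic section in Proposition~\ref{cover}.
Hence $\Phi$ is well defined up to homotopy and natural for isomorphisms of
$p$-compact groups. On $\pi_1$ it lifts a self-equivalence to $N$ and
restricts to $T$, which is the canonical homomorphism.

Since $\dZ$ is central in both $N$ and $X$, evaluation identifies the map
$$\map(B\dZ,B\N)_{\mathrm{incl}}\to\map(B\dZ,BX)_{\mathrm{incl}}$$
with $i$. The topological group $B\dZ$ acts compatibly on both sides by
translation, which gives a map $B^2\dZ\to B\Aut(i)$. The action on $BX$
identifies the universal cover of $B\Aut(BX)$ with $B^2\cZ(X)$
\cite[Thm.~1.3]{DWc}, and the action on $B\N$ is the one coming from
$\dZ\subseteq Z(N)=T^W$. So on universal covers the Adams--Mahmud map is
induced by the inclusion $\dZ\subseteq T^W$. As $\kappa$ is a retraction,
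$\Phi$ is an equivalence on universal covers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thA}]
By Theorem~\ref{thD}, the fibration $B\Aut(BX)\to B\Out(BX)$ is the homotopy
pullback of $B\aut(\D)\to B\Out(\D)$. The latter has a section, given by the
base point of $B^2\cZ(\D)$, and hence so does the former. It also follows
that the homotopy classes of liftings of $B\Gamma\to B\Out(BX)$ are the
components of the homotopy fixed point space $(B^2\cZ(\D))^{h\Gamma}$.

Let $U=V^W=\pi_1\cZ(X)\otimes\Q$. The map $U\to\dZ$ has kernel $L^W$ and
finite cokernel. The Dold--Kan space of the complex $U\to\dZ$, placed in
degrees $3$ and $2$, is therefore an equivariant model for the
$\F_p$-completion of $B^2\dZ$. This gives an exact sequence of abelian groups
$$H^2(\Gamma;U)\to H^2(\Gamma;\dZ)\to\pi_0\bigl((B^2\cZ(\D))^{h\Gamma}\bigr)
\to H^3(\Gamma;U).$$
When the outer terms vanish, $H^2(\Gamma;\dZ)$ acts simply transitively on
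the classes of liftings.
\end{proof}

\begin{rem}\label{twisted}
The condition $\widetilde H^*(\Gamma;\Q)=0$ with constant coefficients does
not suffice for the last assertion of Theorem~\ref{thA}. Let $p$ be odd and
$X=(S^1)^\wedge_p$. Let $\Gamma=\Z^3\rtimes\{\pm1\}^3$ be the product of
three infinite dihedral groups, mapping to $\Out(BX)=\Z_p^\times$ by the
product $\chi$ of the three signs. In $H^*(\Z^3;\Z[\frac12])$ the trivial
character of $\{\pm1\}^3$ occurs only in degree $0$, and $\chi$ occurs only
in degree $3$. Hence $\widetilde H^*(\Gamma;\Q)=0$ and
$H^2(\Gamma;\dZ(X))=0$. But the liftings are classified by
$H^3(\Gamma;\Z_p(\chi))\cong\Z_p$.
\end{rem}

\end{document}
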